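\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.} }

\begin{document}

\title{Growth in a family of Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth series of $\BS(p,q)$, in its standard generators, when $p>1$ properly divides $q$. We prove that the series of $\BS(2,2k)$ is not D-finite for any $k\ge2$, and that when $q$ is odd the series is algebraic and can be computed.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F69, 05A15

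\noindent\emph{Key words and phrases:} Baumslag--Solitar groups, growth series, D-finite series
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group with a finite generating set, and write $|g|$ for word length. The \emph{growth series} of $\Gamma$ is $S(z)=\sum_{g\in\Gamma}z^{|g|}$. It is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients. Equivalently, the sizes of the spheres satisfy a linear recurrence with polynomial coefficients. Every algebraic series is D-finite. Growth series that are algebraic but irrational were found by Parry among wreath products \cite{Pa}, and transcendental ones by Stoll among nilpotent groups \cite{St}.

Our subject is the Baumslag--Solitar groups
$$\BS(p,q)\ =\ \langle a,t\mid ta^pt^{-1}=a^q\rangle,$$
always with the generators $a$ and $t$.

Their growth series are rational when $p=1$ \cite{Br,CEG} and when $p=q$ \cite{EJ}. Finding the series when $1<p<q$ is a problem of Grigorchuk and de la Harpe \cite{GH}; see \cite{FKS} for an account. When $p\mid q$, Freden, Knudson and Schofield showed that the subgroup $\langle a\rangle$ has rational relative growth \cite{FKS}, and Diekert and Laun computed geodesics in polynomial time \cite{DL}. Burillo and Elder bounded the growth rates from below \cite{BE}. These results leave the nature of $S$ undetermined.

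We shall prove two theorems.

\begin{theorem}\label{A}
For every $k\ge2$, the growth series of $\BS(2,2k)$ is not D-finite. In particular, the growth series of $\BS(2,4)$ is transcendental.
\end{theorem}

\begin{theorem}\label{B}
Suppose that $1<p<q$, that $p\mid q$, and that $q$ is odd. Then the growth series of $\BS(p,q)$ is algebraic, and a polynomial equation for it can be computed from $p$ and $q$.
\end{theorem}

We know of no earlier proof that a one-relator group has transcendental growth in the generators of its one-relator presentation. The theorems do not cover even $q$ with $p>2$, or the case $p\nmid q$.

Both proofs start from an exact system of functional equations, valid whenever $p$ properly divides $q$. We obtain it by cutting words at their peaks. Peaks and valleys are the basis of the algorithm in \cite{DL}, and Lemma~\ref{length} below is a form of the peak normal form found there. What makes counting possible is that the length functions attached to the resulting pieces are convex, so they can be encoded by monomials.

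When $q$ is odd, these convex functions have no flat parts and the system reduces to a finite one. When $p=2$, they have flat parts of every length. We then continue $S$ analytically along a curve of positive solutions of the system. At the far end of this curve, $S$ is expressed by a lacunary series, whose natural boundary no differential equation can accommodate.

\section{Reduction to functional equations}\label{red}

Fix $p,k\ge2$ and put $q=kp$ and $b=a^p$. In a word
$$w=a^{n_0}t^{\epsilon_1}a^{n_1}\cdots t^{\epsilon_L}a^{n_L}\qquad(\epsilon_i=\pm1),$$
the \emph{site} $i$ has \emph{height} $\epsilon_1+\dots+\epsilon_i$. A \emph{peak} is a site of greatest height. The word is \emph{reduced} if it has no subword $ta^nt^{-1}$ with $p\mid n$ or $t^{-1}a^nt$ with $q\mid n$.

A \emph{slide} across a letter $t^{\pm1}$ adds $pc$ to the exponent at its upper end and $-qc$ to the exponent at its lower end, for some $c\in\Z$. By Britton's Lemma \cite[Ch.~IV]{LS}, two reduced words are equal in the group if and only if they differ by slides. Repeated slides give the following rule.
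\begin{enumerate}
\item[$(*)$] Suppose that site $i'$ is $d\ge0$ levels above site $i$, and that no site between them is higher than $i'$. Then adding $pk^dc$ to $n_i$ has the same effect in the group as adding $pc$ to $n_{i'}$.
\end{enumerate}

For reduced $w$, let $w(c)$ be the element obtained by adding $pc$ to the exponent at a peak. By $(*)$, the choice of peak is immaterial. We call $\{w(c)\mid c\in\Z\}$ the \emph{line} of $w$. The elements $w(c)$ are distinct, and the lines partition the group. Let $f_w(c)$ be the least length of a \emph{reduced} word representing $w(c)$.

For functions on $\Z$ write $(f*f')(c)=\min_i\,(f(i)+f'(c-i))$. Put $\delta(c)=p|c|$ and
$$\eta(c)=\min\Big\{2j+p\sum_{i=0}^j|d_i|\ \Big|\ c=\sum_{i=0}^jd_ik^i,\ d_i\in\Z\Big\}.$$
Then $\eta*\eta=\eta*\delta=\eta$.

\begin{lemma}\label{length}
For reduced $w$, we have $|w(c)|=(f_w*\eta)(c)$.
\end{lemma}

\begin{proof}
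The words $b^{d_0}tb^{d_1}\cdots tb^{d_j}t^{-j}$ show that $|b^c|\le\eta(c)$. Inserting them at a peak gives the inequality $\le$.

For the converse, let $\|n\|$ be the least value of $2j+|n'|+p\sum_{i=1}^j|d_i|$ over expressions $n=n'+p\sum_{i=1}^jd_ik^i$. This function is subadditive, and $\|n\|\le|n|$. Shifting digits gives $\|pc\|\le\|qc\|\le\|pc\|+2$. So Britton reduction does not increase $L+\sum\|n_i\|$. Hence every element $g$ has a reduced word for which this quantity is at most $|g|$.

Choose optimal expressions for the exponents of that word, and fix a peak. Consider a digit $d_i$ at a site $d$ levels below the peak. If $i\le d$, use $(*)$ to move it to the first site $i$ levels higher on the way to the peak, where it costs at most $p|d_i|$ letters. If $i>d$, move it to the peak, where it becomes $pd_ik^{i-d}$. The digits of the second kind add up to some $pc'$, and $\eta(c')$ is at most their total cost, including the terms $2j$. What remains is a reduced word, and this gives the inequality $\ge$.
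\end{proof}

A \emph{profile} is a convex function $f:\Z\to\Z_{\ge0}$ whose slopes $f(c+1)-f(c)$ equal $-p$ for $c\ll0$ and $p$ for $c\gg0$. Up to translation of $\Z$, it is determined by the monomial
$$[f]=z^{\min f}\prod_{|s|<p}x_s^{\,\text{number of slopes equal to }s}.$$
Convolving convex functions adds their minima and merges their sequences of slopes. So $[f*f']=[f][f']$ and $[\delta]=1$. Put $f_j(c)=f(j+kc)$, and define $\Z[[z]]$-linear maps by
$$D[f]=\sum_{j=0}^{k-1}[f_j*\delta],\qquad \tau[f]=\sum_{c\in\Z}z^{(f*\eta)(c)}.$$
The profiles $c\mapsto|r+pc|$ with $0<r<p$ have total weight
$$\alpha=\sum_{r=1}^{p-1}z^{\min(r,p-r)}x_{2r-p}.$$
Given $\beta$ and $N$, write
$$A=1+\alpha,\qquad Q=\frac{A}{1-\alpha\beta},\qquad \Phi=(1+\beta)Q,\qquad T=\Phi+2NQ+\frac{\alpha N^2Q}{A}.$$

\begin{prop}\label{system}
The equations
\begin{equation}\label{sys}
\beta=z^2(D\Phi-1),\qquad N=zD(\Phi+NQ)
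\end{equation}
have a unique solution in power series in $z$ whose coefficients are polynomials in the $x_s$. For this solution, $S=\tau T$.
\end{prop}

\begin{proof}
Uniqueness is clear by recursion on powers of $z$. Cut a reduced word at the letters $t^{\pm1}$ adjacent to its peaks:
$$w=(ut)\,a^{r_0}\,(t^{-1}v_1t)\,a^{r_1}\cdots(t^{-1}v_lt)\,a^{r_l}\,(t^{-1}u').$$
Either of the factors $ut$ and $t^{-1}u'$ may be absent. Call $u$, $u'$ and the $v_i$ the \emph{pieces} of $w$. Each cut end of a piece is a peak of that piece. The \emph{strand} of a piece $v$ is $\{v(kc)\mid c\in\Z\}$, so every line is made up of $k$ strands.

Slides across the cut letters move a piece within its strand. By $(*)$, they also transfer multiples of $p$ freely among the $r_i$. Thus the line of $w$ corresponds exactly to the list of residues $r_i\bmod p$ and strands of pieces. Moreover, $f_w$ is the number of cut letters plus the convolution of the functions $c\mapsto|r_i+pc|$ and $c\mapsto f_v(kc)$. By induction, $f_w$ is a profile. Give each line the weight $[f_w]$.

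A list of reduced pieces and residues yields a reduced word exactly when no $v_i$ has strand $\langle a^q\rangle$ and every residue lying between two cut letters is non-zero. Let $\beta$ be the total weight of the permitted factors $t^{-1}vt$, and $N$ that of the factors $ut$. The factors $t^{-1}u'$ also have total weight $N$, because reading words backwards and inverting $t$ preserves lengths and profiles.

The lines with neither outer factor have total weight $A+A^2\beta/(1-\alpha\beta)=\Phi$. Those with just one specified outer factor have weight $NQ$. Those with both have weight $N^2\alpha/(1-\alpha\beta)$. So all lines together have weight $T$, and Lemma~\ref{length} gives $S=\tau T$.

Finally, $v$ ranges over the strands of lines with neither outer factor, except for $\langle a^q\rangle$, which has weight $1$. Similarly, $u$ ranges over the strands of lines with no right-hand outer factor. This gives \eqref{sys}.
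\end{proof}

\begin{example}
In $\BS(2,4)$, with $x=x_0$, the equations give
$$T=1+(2+x)z+(6+2x)z^2+(12+9x)z^3+(30+23x+2x^2)z^4+\cdots,$$
and so $S=1+4z+12z^2+36z^3+100z^4+\cdots$.
\end{example}

From here until the end of Section~\ref{pfA} we take $p=2$. Section~\ref{prelim} sets up a norm in which $D$ is well behaved. Section~\ref{curve} constructs the curve of positive solutions, and Section~\ref{end} describes its far end. Section~\ref{gaps} analyses $\tau$, and Section~\ref{pfA} assembles the proof of Theorem~\ref{A}. Section~\ref{pfB}, which depends only on the present section, proves Theorem~\ref{B}.

\section{Preliminaries: a norm and a comparison lemma}\label{prelim}

When $p=2$ all slopes are even, so the only variable is $x=x_0$, and $\alpha=zx$. The monomial $x^n$ stands for the profile $2\,\mathrm{dist}(c,[0,n])$. Sorting $\Z$ into classes modulo $k$ gives
\begin{equation}\label{D}
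Dx^n=\begin{cases}\sum_{j=0}^{k-1}x^{\lfloor(n-j)/k\rfloor}&\text{if }n\ge k-1,\\[2pt]
n+1+\sum_{i=1}^{l-1}z^{2\min(i,l-i)}x^{[2i=l]}&\text{if }l=k-n\ge1.\end{cases}
\end{equation}
Here $[2i=l]$ is $1$ if $2i=l$ and $0$ otherwise.

We now treat $z$ as a number. Inequalities between series $f=\sum f_nx^n$ are meant coefficientwise, and $\mu_i(f)=\sum n^if_n$. We call $\mu_0(f)=f(1)$ the \emph{mass} of $f$. For $0<z<1$, formula \eqref{D} gives
\begin{equation}\label{mom}
\begin{gathered}
\mu_0(Dx^n)\le k,\text{ with equality if and only if }n\ge k-1,\\
\mu_1(Dx^n)\le n+1\le(\mu_0+\mu_1)(Dx^n),\qquad \mu_2(Dx^n)\le n^2/k+1.
\end{gathered}
\end{equation}

Put $\Delta_n=x^n-x^{n-1}$. Let $\W$ be the Banach space of series $f=f(1)+\sum_{n\ge1}c_n\Delta_n$ with finite norm $\|f\|=|f(1)|+\sum|c_n|$. Let $\W_0$ be the subspace of mass zero, and put $\Pi f=f-f(1)$. On $\W_0$ this is the Kantorovich--Rubinstein norm; metrics of this kind are used in the contraction method for distributional equations \cite{Ro}.

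Since $x^i\Delta_n=\Delta_{n+i}$, we have $\|ff'\|\le2\|f\|\|f'\|$. If $f\ge0$, then $\|f\|=\mu_0(f)+\mu_1(f)$. In particular, $1-f$ is invertible in $\W$ whenever $0\le f\in\W$ and $f(1)<1$.

From \eqref{D},
\begin{equation}\label{DD}
D\Delta_n=\Delta_{\lfloor n/k\rfloor}\quad(n\ge k),\qquad D\Delta_n=1-\zeta_n\pm\zeta_n\Delta_1\quad(1\le n<k),
\end{equation}
where $\zeta_n=z^{2\lceil(k-n)/2\rceil}$. So $D$ is bounded on $\W$.

\begin{lemma}\label{comp}
Suppose $0<z^2<1/2$ and $0\le P\in\W$ with $P(1)<1$. Put $Kf=D(Pf)$, and let $f\in\W_0$.
\begin{enumerate}
\item[(a)] $\|\Pi Kf\|\le P(1)\|f\|$.
\item[(b)] If $f-Kf\ge0$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{DD} and $K\Delta_n=\sum_iP_iD\Delta_{n+i}$.

For (b), consider the functionals $\psi$ with $\psi(1)=1$ and $\psi(\Delta_n)\in[0,1]$ for all $n$. As $\zeta_n\le1/2$, they also have $\psi(D\Delta_n)\in[0,1]$. So replacing each value $\psi(\Delta_n)$ by $\psi(K\Delta_n)$ maps this set of functionals to itself. By (a) this map is a contraction. Its fixed point $\psi$ satisfies $\psi(f-Kf)=0$ and $\psi(x^n)\ge1$ for all $n$. Hence $f-Kf\ge0$ forces $f=Kf$, and then $f=0$ by (a).
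\end{proof}

\section{A curve of positive solutions}\label{curve}

Write the first equation of \eqref{sys} as $\beta=\Psi(z,\beta)$. Then $\Psi$ is non-negative and increasing in $z>0$ and $\beta\ge0$, as long as $z\beta(1)<1$. We use subscripts on $\Phi$ and $Q$ to show their dependence on $\beta$. For a fixed $z$,
\begin{equation}\label{diff}
\Phi_{\beta'}-\Phi_\beta=Q_\beta Q_{\beta'}(\beta'-\beta).
\end{equation}
If $\beta$ has mass $m$, then $zQ$ and $\Phi$ have masses
$$\omega(z,m)=\frac{z(1+z)}{1-zm}\qquad\text{and}\qquad\phi(z,m)=\frac{(1+z)(1+m)}{1-zm}.$$

A \emph{positive solution} is a pair $(z,\beta)$ with $z>0$, $0\le\beta\in\W$ and $\beta=\Psi(z,\beta)$, whose mass $m=\beta(1)$ satisfies $zm<1$ and $\omega(z,m)<1$. These conditions imply $z+z^2<1$, so $z<0.62$. The constant term of $\beta$ is positive, because $\Phi\ge1+zx$. Let $\M$ be the set of masses of positive solutions.

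By \eqref{mom}, $m\le kz^2\phi\le kz(1+m)$. Together with $zm<1$, this shows that $\M$ is bounded, and that $z$ is bounded away from $0$ when $m$ is.

\begin{lemma}\label{open}
Each $m\in\M$ is the mass of exactly one positive solution. The set $\M$ is open, and the solution depends analytically on $m$. For $m$ bounded away from $0$, there is a constant $C$ with $\mu_2(\beta)\le C(1+\mu_1(\beta))^2$.
\end{lemma}

\begin{proof}
Suppose $(z,\beta)$ and $(z',\beta')$ both have mass $m$, with $z\le z'$. Take $f=\beta'-\beta$ and $P=z^2Q_\beta Q_{\beta'}$, computed at $z$, so that $P(1)=\omega(z,m)^2<1$. By \eqref{diff},
$$f-Kf=\Psi(z',\beta')-\Psi(z,\beta')\ge0.$$
Lemma~\ref{comp} gives $\beta=\beta'$, and then $z=z'$.

At a positive solution, the derivative of $\beta-\Psi(z,\beta)$ in the directions that preserve mass is
$$\mathbb R\times\W_0\to\W,\qquad(\xi,f)\mapsto f-Kf-\xi\,\partial_z\Psi,$$
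where now $P=z^2Q^2$. It is Fredholm of index $0$ by Lemma~\ref{comp}(a). It is injective by Lemma~\ref{comp}(b), since $\partial_z\Psi$ is non-negative and non-zero. So the implicit function theorem extends the solution to an analytic family $(z(m),\beta(m))$.

To see that $\beta(m)\ge0$, consider the map $\beta\mapsto m+\Pi\Psi(z(m),\beta)$ on series of mass $m$. By Lemma~\ref{comp}(a), it contracts a ball about $\beta(m)$ whose radius is locally independent of $m$. We may assume that this ball contains a non-negative polynomial $\beta_0$, and that all its elements have positive constant term. The iterates $\beta_i$ of $\beta_0$ are then non-negative, and they converge to $\beta(m)$.

Finally, \eqref{mom} and the chain rule give
$$\mu_2(\beta_{i+1})\le\frac{\omega^2}{k}\,\mu_2(\beta_i)+C'(1+\mu_1(\beta_i))^2.$$
Since $1-zm>z$, the constant $C'$ is uniform for $m$ bounded away from $0$. As $\omega^2/k<1/2$, Fatou's lemma gives the last assertion.
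\end{proof}

We also need the first moment. If $0\le\beta=\Psi(z,\beta)\in\W$ and $zm<1$, then \eqref{mom} and the chain rule give
\begin{equation}\label{first}
s(z,m)\ \le\ (1-\omega^2)\mu_1(\beta)\ \le\ s(z,m)+m+z^2,
\end{equation}
where
$$s(z,m)=\frac{z^3(1+m)^2}{(1-zm)^2}+z^2\phi(z,m)-m-z^2.$$
When $\omega(z,m)=1$, we have $1+m=(1-z^2)/z$, and substituting gives
\begin{equation}\label{source}
s(z,m)=2z(1-z)>0.
\end{equation}

\begin{prop}\label{global}
The set $\M$ is an interval $(0,m_*)$. There are $z_*>0$ and a summable series $\beta_*\ge0$ such that
$$\beta_*=\Psi(z_*,\beta_*),\qquad\omega(z_*,\beta_*(1))=1/k,\qquad\omega(z_*,m_*)=1.$$
For small $m$, the positive solution of mass $m$ is a value of the power series $\beta$ of Proposition~\ref{system}.
\end{prop}

\begin{proof}
The implicit function theorem at $z=0$ shows that this power series converges in $\W$ for small $z$. For small $z>0$ it gives positive solutions, whose masses fill an interval $(0,\varepsilon)$.

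Let $m>0$ be a boundary point of $\M$. Choose positive solutions $(z_j,\beta_j)$ with masses tending to $m$, such that $z_j\to z>0$ and $\beta_j\to\beta$ coefficientwise. Each coefficient of $\Psi$ depends on only finitely many coefficients of its argument. So $\beta=\Psi(z,\beta)$, and $m'=\beta(1)\le m$.

If $\omega(z,m)<1$, then $\mu_1(\beta_j)$ is bounded by \eqref{first}. This gives $\beta\in\W$ and $m'=m$, so $m\in\M$, which is impossible as $\M$ is open. Hence $\omega(z,m)=1$, and $\mu_1(\beta_j)\to\infty$ by \eqref{first} and \eqref{source}.

Fix $n_0$. By Cauchy--Schwarz and Lemma~\ref{open}, the mass of $\beta_j$ in degrees above $n_0$ is at least
$$\frac{(\mu_1(\beta_j)-n_0\beta_j(1))^2}{\mu_2(\beta_j)}\ \ge\ \frac1C-o(1).$$
Therefore $m'<m$. Now $(Df)(1)-kf(1)$ depends only on $f_0,\dots,f_{k-2}$. Comparing masses in the equations for $\beta_j$ and $\beta$, we get
$$m-m'=kz^2\big(\phi(z,m)-\phi(z,m')\big)=k\,\omega(z,m)\,\omega(z,m')\,(m-m').$$
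So $\omega(z,m')=1/k$.

There is at most one pair $(z,\beta)$ with $0\le\beta=\Psi(z,\beta)$ and $\omega(z,\beta(1))=1/k$. Indeed, $D$ has norm $k$ on $\ell^1$. So by \eqref{diff}, $\Psi(z,\cdot)$ contracts the set of series between $0$ and $\beta$, with constant $k\omega^2=1/k$. Thus $\beta$ is the limit of the iterates of $0$. These iterates increase with $z$, and so $\omega$ increases strictly with $z$.

It follows that the bounded open set $\M$ has exactly one positive boundary point.
\end{proof}

\section{The end of the curve}\label{end}

As $m\to m_*$, a pole of $\beta$ approaches $x=1$. We now isolate this pole.

For $R\ge1$, let $\OO_R$ be the complex Banach algebra with norm $\|f\|_R=\sum|f_n|R^n$. For $|z|\le1$, the operator $D$ has norm at most $kR$ on $\OO_R$, and it is compact if $R>1$.

\begin{lemma}\label{base}
If $R>1$ is close enough to $1$, then the following hold.
\begin{enumerate}
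\item[(a)] $\beta_*\in\OO_R$, and all its coefficients are positive.
\item[(b)] For $z$ near $z_*$, the map $\Psi(z,\cdot)$ contracts a ball about $\beta_*$ in $\OO_R$. Its fixed point $\beta^-(z)$ is non-negative for real $z$, and has non-negative derivative at $z_*$.
\item[(c)] The operator $f\mapsto z_*D(Q_{\beta_*}f)$ on $\OO_R$ has spectral radius less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{diff}, the derivative of $\Psi(z,\cdot)$ at $\beta$ has norm at most
$$kR|z|^2\left(\frac{1+|z|R}{1-|z|R\|\beta\|_R}\right)^2.$$
This equals $1/k$ when $R=1$, $z=z_*$ and $\beta=\beta_*$. So there is $r>0$ such that, for all $R$ near $1$, the map $\Psi(z_*,\cdot)$ is $\frac34$-Lipschitz where $\|\beta\|_R\le\beta_*(1)+2r$.

Take a truncation $\tilde\beta$ of $\beta_*$ with $\|\tilde\beta-\beta_*\|_1<r/8$. Then $\|\Psi(z_*,\tilde\beta)-\tilde\beta\|_R<r/4$ for $R=1$, and hence for $R$ near $1$. So the $r$-ball about $\tilde\beta$ in $\OO_R$ contains a fixed point, which must be $\beta_*$. The constant term $c$ of $\beta_*$ is positive and $\Phi\ge1/(1-z_*cx)$, so all coefficients of $\beta_*$ are positive by \eqref{D}. This proves (a).

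For (b), the fixed point is the limit of the iterates of $\beta_*$. Its derivative at $z_*$ is $\sum_{i\ge0}(\partial_\beta\Psi)^i\,\partial_z\Psi\ge0$.

The operator in (c) is compact. Suppose $f$ is an eigenvector whose eigenvalue has modulus at least $1$. Taking absolute values of coefficients gives $|f|\le z_*D(Q|f|)$. Since $kz_*Q(1)=1$, comparing masses shows that equality holds and, by \eqref{mom}, that $f$ has no terms of degree less than $k-1$. But if $n\ge k-1$ is the least degree in $f$, then $Dx^n$ has a term of degree less than $n$. This is a contradiction.
\end{proof}

Fix such an $R$, with $z_*R<1$. For $y$ near $1$, put
$$X_y=\frac1{1-yx},\qquad h=(1+y+\dots+y^{k-1})^2,\qquad\nabla f=\frac{f-f(1/y)}{1-yx}.$$
The operator $\nabla$ is bounded on $\OO_R$ and holomorphic in $y$. We have
\begin{equation}\label{pole}
fX_y=\nabla f+f(1/y)X_y,\qquad DX_y=hX_{y^k}+\pi.
\end{equation}
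The second identity follows from \eqref{D}, with $\pi$ a polynomial in $x$, $y$ and $z$.

\begin{prop}\label{local}
On a disc about $y=1$ there are holomorphic functions $z(y)$, $m(y)$, $\kappa(y)\in\mathbb C$ and $T_0(y)\in\OO_R$, with $z(1)=z_*$, $m(1)=m_*$ and $\kappa\not\equiv0$, that have the following property. For real $y<1$ close to $1$, the positive solution of mass $m(y)$ exists and has $z=z(y)$, and the second equation of \eqref{sys} has a solution $N\in\W$ for which
$$T=T_0+\kappa\,(X_y-hX_{y^k}).$$
\end{prop}

\begin{proof}
\step1 \emph{Solving for $\beta$.} For $(y,z,\gamma)$ near $(1,z_*,\beta_*)$, with $\gamma\in\OO_R$, put
$$E=1-\alpha\gamma,\qquad e=\frac{(1-y^{k-1})\,y\,E(1/y)}{z},\qquad\beta=\gamma+eX_{y^k}.$$
The choice of $e$ makes $(1-y^kx)E-\alpha e$ vanish at $x=1/y$. So this series equals $(1-yx)H$, where $H\in\OO_R$ depends holomorphically on $(y,z,\gamma)$. When $y=1$ we have $e=0$ and $H=E$, so $H$ is invertible. Thus
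\begin{equation}\label{H}
(1-\alpha\beta)X_y=HX_{y^k}.
\end{equation}
Put $W=A^2/(EH)$ and $Z=eWX_y$. From \eqref{diff} and \eqref{H},
\begin{equation}\label{parts}
\Phi_\beta=\Phi_\gamma+Z,\qquad Q_\beta=Q_\gamma+\frac\alpha AZ,\qquad eX_{y^k}Q_\beta=\frac EAZ.
\end{equation}
By \eqref{pole}, the equation $\beta=\Psi(z,\beta)$ holds provided that
\begin{equation}\label{two}
z^2hW(1/y)=1,\qquad\gamma=\Psi(z,\gamma)+z^2e\big(D\nabla W+W(1/y)\pi\big).
\end{equation}

At $y=1$ these equations read $k^2\omega(z,\gamma(1))^2=1$ and $\gamma=\Psi(z,\gamma)$. By Lemma~\ref{base}(b), $\omega(z,\beta^-(z)(1))$ has positive derivative at $z_*$, so the solution $(z_*,\beta_*)$ is non-degenerate. The implicit function theorem gives holomorphic $z(y)$ and $\gamma(y)$ satisfying \eqref{two}. They are real for real $y$, and $\|\gamma-\beta^-(z)\|_R=O(|e|)$.

\step2 \emph{Positivity.} Let $y<1$ be real and close to $1$, so that $e>0$. The $n$-th coefficient of $\beta$ is at least $e(y^{kn}-CR^{-n})$, for a constant $C$. This is positive for all $n$ beyond some $n_0$ independent of $y$. The first $n_0+1$ coefficients are close to those of $\beta_*$, so they are positive too.

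The mass $m(y)=\gamma(1)+e/(1-y^k)$ is holomorphic at $y=1$, where
$$1-z_*m(1)=\frac{1-z_*\beta_*(1)}{k}.$$
So $\omega(z_*,m(1))=1$, that is, $m(1)=m_*$. Now \eqref{first} and \eqref{source} force $\omega(z(y),m(y))<1$. Hence $(z(y),\beta)$ is a positive solution.

\step3 \emph{Solving for $N$.} We look for $N=\nu+ueX_{y^k}$, with $\nu\in\OO_R$ and $u\in\mathbb C$. Put $V=1+(\alpha\nu+uE)/A$. By \eqref{parts},
$$\Phi_\beta+NQ_\beta=\Phi_\gamma+\nu Q_\gamma+VZ.$$
By \eqref{pole} and \eqref{two}, the equation for $N$ holds provided that $zu=V(1/y)$ and
$$\nu=zD(\Phi_\gamma+\nu Q_\gamma)+ze\big(D\nabla(WV)+(WV)(1/y)\,\pi\big).$$
This is a linear system in $(\nu,u)$. At $y=1$, Lemma~\ref{base}(c) shows that the displayed equation has a unique solution, and that $\nu\ge0$. As $E(1)/A(1)=kz_*$ there, the other equation becomes
$$(1-k)z_*u=1+\frac{z_*\nu(1)}{1+z_*}.$$
So the system is invertible at $y=1$, and $u\ne0$ there. It therefore has a holomorphic solution near $y=1$.

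\step4 \emph{Computing $T$.} From \eqref{H}, we get $\alpha eX_{y^k}X_y=EX_y-HX_{y^k}$. Expanding $T$ with this identity and \eqref{parts} gives
$$T=\Phi_\gamma+2\nu Q_\gamma+\frac{\alpha\nu^2Q_\gamma}{A}+V^2Z-u^2eX_{y^k}.$$
Here $V^2Z=e\nabla(WV^2)+e(WV^2)(1/y)X_y$, and $(WV^2)(1/y)=u^2/h$. So we may take $\kappa=eu^2/h$.
\end{proof}

\section{Gaps in the horocyclic subgroup}\label{gaps}

Let $B_r=\{c\mid\eta(c)\le2r\}$. Thus $c\in B_r$ when $c=\sum_{i=0}^jd_ik^i$ with $j+\sum|d_i|\le r$. A \emph{gap} of $B_r$ is a difference between consecutive elements. Put
$$\Lambda=\{g_0k^i\mid1\le g_0\le k,\ i\ge0\}.$$
Distinct $g,g'\in\Lambda$ satisfy $|g-g'|\ge g/k$.

\begin{lemma}\label{gap}
Every gap of $B_r$ lies in $\Lambda$. For $r\ge3$, some gap of $B_r$ is at least $k^{r-1}/4$.
\end{lemma}

\begin{proof}
For $r\le2$ all gaps are at most $k$. Let $r\ge3$, and let $c<c'$ be consecutive in $B_r$ with $c'-c>k$. Take an optimal expression for $c$. It has $d_0\ge0$, since otherwise $c+1\in B_r$.

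If $j=0$, then $c=r$. But $k(\lfloor r/k\rfloor+1)\in B_r$, because $\lfloor r/k\rfloor+2\le r$. This contradicts $c'-c>k$. So $j\ge1$ and $c=kc_1+d_0$, with $c_1\in B_{r-1-d_0}$ and, by optimality, $d_0<k$. If $d_0>0$, then $k(c_1+1)\in B_r$, which is again a contradiction.

Hence $c\in kB_{r-1}$, and by symmetry $c'\in kB_{r-1}$. As $kB_{r-1}\subseteq B_r$, the number $(c'-c)/k$ is a gap of $B_{r-1}$. The first assertion follows by induction.

For the second, $k^{r-1}\in B_r$. Every other element of $B_r$ is at most $\frac34k^{r-1}$, as one sees by considering separately $j=r-1$, $j=r-2$ and $j\le r-3$.
\end{proof}

Let $n_{r,g}$ be the number of gaps of $B_r$ equal to $g$, and put
$$a_g(z)=(1-z^2)\sum_rn_{r,g}z^{2r}.$$
Summing over all digit strings gives
$$\sum_c|z|^{\eta(c)}\le\sum_{j\ge0}|z|^{2j}\left(\frac{1+|z|^2}{1-|z|^2}\right)^{j+1}.$$
This is finite when $|z|^2<\sqrt2-1$. So $\sum_g|a_g|$ converges uniformly for $|z|\le0.63$.

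The set $B_r+\{0,\dots,n\}$ has $n+1+\sum_gn_{r,g}\min(g,n+1)$ elements. Hence
$$\tau(x^n)=n+1+\sum_ga_g\min(g,n+1).$$
The values $\tau(\Delta_n)$ are therefore bounded, and $\tau$ is a bounded functional on $\W$ that is holomorphic in $z$ for $|z|<0.63$.

For $|y|<1$ we obtain $(1-y)^2\tau(X_y)=1+\sum_ga_g(1-y^g)$. Since $(1-y)^2h=(1-y^k)^2$, it follows that
\begin{equation}\label{lac}
(1-y)^2\,\tau(X_y-hX_{y^k})=\sum_{g\in\Lambda}(a_{g/k}-a_g)\,y^g,
\end{equation}
where $a_{g/k}=0$ if $k\nmid g$.

In our application the coefficients in \eqref{lac} vary with $y$, so we need a variant of Hadamard's gap theorem. We use the two-constants theorem \cite[\S4.3]{Ra} in this form: if $I$ is a compact arc in a disc $U$ and $y\in U\smallsetminus I$, then there is $\vartheta\in(0,1)$ such that $|c(y)|\le(\sup_I|c|)^\vartheta(\sup_U|c|)^{1-\vartheta}$ for every bounded holomorphic function $c$ on $U$.

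\begin{lemma}\label{had}
Let $c_g$, for $g\in\Lambda$, be holomorphic functions on a disc $U$ about $1$, with $\sum|c_g|$ bounded and uniformly convergent. Suppose that $F(y)=\sum c_g(y)y^g$, defined for $y\in U$ with $|y|<1$, extends holomorphically across some point $y_0\ne1$ of the unit circle in $U$. Then $c_g(1)=O(g^{-M})$ for every $M$.
\end{lemma}

\begin{proof}
Put $y=e^{i\theta}$. Let $\chi(\theta)\ge0$ be smooth, supported close to $y_0$, and equal to $1$ on a compact arc $I$. By Cauchy's estimates, each $\theta$-derivative of $c_g$ is bounded on the support of $\chi$, uniformly in $g$. Integration by parts gives, for every $M$,
$$\int\chi F\,\overline{c_g}\,e^{-ig\theta}d\theta=O(g^{-M}),\qquad\int\chi\,c_{g'}\overline{c_g}\,e^{i(g'-g)\theta}d\theta=O(|g'-g|^{-M}).$$
The series for $F$ converges uniformly up to the unit circle, and $|g'-g|\ge g/k$ for $g'\neq g$. So $\int_I|c_g|^2\,d\theta=O(g^{-M})$ for every $M$. As the derivatives of the $c_g$ are uniformly bounded, the same estimate holds for $\sup_I|c_g|$. The two-constants theorem transfers it to $c_g(1)$.
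\end{proof}

\section{Completing the proof of Theorem~\ref{A}}\label{pfA}

For $m\in(0,m_*)$, consider the equation $N=zD(\Phi+NQ)$ at the positive solution $(z(m),\beta(m))$. Apply Lemma~\ref{comp}(a) with $P=zQ$. It shows that the image of this equation under $\Pi$ determines $\Pi N$ as an affine function of $N(1)$, analytically in $m$. What remains is one linear equation for $N(1)$, with coefficients analytic in $m$. Its leading coefficient is non-zero for small $m$.

So, away from a discrete set of $m$, there is a unique solution $N\in\W$, and it is meromorphic in $m$. Hence
$$\mathcal S(m)=\tau T$$
is meromorphic on $(0,m_*)$. By Propositions~\ref{system} and~\ref{global}, we have $\mathcal S(m)=S(z(m))$ for small $m$.

Suppose that $\sum_ip_i(z)S^{(i)}(z)=0$ for some polynomials $p_i$, not all zero. The function $z(m)$ is analytic and non-constant. By the identity theorem, $\mathcal S$ satisfies the pull-back of this equation on all of $(0,m_*)$.

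Now take the functions of Proposition~\ref{local}. We have $m(y)<m_*=m(1)$ for real $y<1$, so $m(y)$ is non-constant, and hence so is $z(y)$. By \eqref{lac}, for such $y$ outside a discrete set, $\mathcal S(m(y))$ equals
$$\hat S(y)=\tau T_0(y)+\frac{\kappa(y)}{(1-y)^2}\,F(y),$$
where
$$F(y)=\sum_{g\in\Lambda}c_g(y)y^g,\qquad c_g(y)=a_{g/k}(z(y))-a_g(z(y)).$$
On a small disc $U$ about $1$, the functions $\tau T_0$, $\kappa$ and $c_g$ are holomorphic, and $\sum|c_g|$ is bounded and uniformly convergent.

Thus $\hat S$ is holomorphic on $U\cap\{|y|<1\}$. It satisfies there a non-trivial linear differential equation whose coefficients are meromorphic on $U$. Choose $y_0\ne1$ on the unit circle in $U$ that is neither a singular point of this equation nor a zero of $\kappa$. Then $\hat S$ extends holomorphically across $y_0$, and so does $F$.

By Lemma~\ref{had}, $a_{g/k}(z_*)-a_g(z_*)=O(g^{-M})$ for every $M$. Summing these differences at $gk,gk^2,\dots$ gives $a_g(z_*)=O(g^{-M})$ for every $M$. But by Lemma~\ref{gap}, for each $r\ge3$ there is $g\ge k^{r-1}/4$ with $a_g(z_*)\ge(1-z_*^2)z_*^{2r}$. For large $M$ these two estimates are incompatible. So $S$ is not D-finite.\qed

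\section{The algorithm: completing the proof of Theorem~\ref{B}}\label{pfB}

We return to general $p$ and assume that $q=kp$ is odd. The slopes occurring in $\alpha$ are odd. So are the slopes of $f_j*\delta$ when those of $f$ are, because each is $\pm p$ or a sum of $k$ odd numbers. Hence only the $x_s$ with $s$ odd occur in \eqref{sys}.

\step1 \emph{A finite monoid.} Consider profiles with odd slopes and minimum $0$. Declare $f$ and $f'$ equivalent if $f*\eta$ and $f'*\eta$ agree up to translation. As $\eta*\eta=\eta$, the classes form a monoid $\mathcal P$ under convolution.

Translate $f$ so that $f(0)=0$. It has no zero slope, so $f(c)\ge|c|$. Since $\eta$ grows logarithmically, we can compute $J$ such that $\eta(c)\le|c|$ for $|c|>J$. For $|i|>J$ we then have
$$f(i)+\eta(c-i)\ \ge\ \eta(c)\ =\ f(0)+\eta(c).$$
So $f*\eta$ depends only on the restriction of $f$ to $[-J,J]$. There are finitely many such restrictions, and therefore $\mathcal P$ is finite.

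It is also computable. For profiles normalised in this way, $f*\eta\le f'*\eta$ if and only if $(f*\eta)(i)\le f'(i)$ for all $|i|\le J$.

\step2 \emph{The maps $D$ and $\tau$.} Separating the lowest digit in the definition of $\eta$ gives, for every profile $f$,
\begin{equation}\label{rec}
(f*\eta)(j+kc)=\min\{f_j(c),\ 2+(f_j*\eta)(c)\}.
\end{equation}
Convolving with $\eta$ yields $(f*\eta)_j*\eta=f_j*\eta$. So $D$ descends to the monoid algebra $\Z[z][\mathcal P]$, as of course does $\tau$.

The first term of the minimum in \eqref{rec} grows linearly and the second logarithmically. So the second is the smaller outside a computable finite range of $c$. Hence $\tau[f]-z^2\tau D[f]$ is a computable polynomial in $z$. The finite matrix $1-z^2D$ is invertible over $\mathbb Q(z)$. Therefore the values of $\tau$ on $\mathcal P$ are computable rational functions.

\step3 \emph{Elimination.} Introduce $Y=1/(1-\alpha\beta)$. In $\Z[[z]][\mathcal P]$, the system \eqref{sys} becomes
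$$\beta=z^2\big(D(A(1+\beta)Y)-1\big),\qquad N=zD\big(A(1+\beta+N)Y\big),\qquad Y=1+\alpha\beta Y.$$
These are $3|\mathcal P|$ polynomial equations for the $3|\mathcal P|$ coordinates of $\beta$, $N$ and $Y$. Their Jacobian matrix is the identity at $z=0$.

Adjoin one more unknown, together with an equation stating that it is the inverse of the Jacobian determinant. The enlarged system is zero-dimensional over $\mathbb Q(z)$, and our power series solve it. So they are algebraic over $\mathbb Q(z)$. By Step~2, $S=\tau T$ is a polynomial in them with computable coefficients in $\mathbb Q(z)$. Eliminating the other unknowns produces a non-zero polynomial equation for $S$.\qed

\end{document}
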